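\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\backslash}
\newcommand{\br}{\mathbb R}
\newcommand{\m}{\mathsf m}
\newcommand{\tm}{\tilde{\mathsf m}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\operatorname{T}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Closed geodesics and holonomies]{A short proof of the equidistribution of closed geodesics and holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

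\begin{abstract}
Margulis, Mohammadi and Oh proved that closed geodesics and their holonomy classes are jointly equidistributed for every Zariski dense, geometrically finite subgroup of a rank one Lie group. We give a short proof of their theorem and of its exponential error term.

Up to an exponentially small error, we write a smoothed sum over closed geodesics as the integral of one fixed kernel over the graph of the frame flow. Mixing applies to this integral directly. No flow boxes, effective closing lemma or lattice point asymptotics are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected simple linear Lie group of real rank one, $K$ a maximal compact subgroup and $\G<G$ a torsion-free discrete subgroup. The locally symmetric space $X=\G\ba G/K$ has unit tangent bundle $\T^1(X)=\G\ba G/M$, where $M<K$ is the stabilizer of a unit vector $v_o$ at $o=[K]$. Transporting a frame once around a closed geodesic $C\subset \T^1(X)$ turns it by an element of $M$. The conjugacy class $h_C$ of this element is the holonomy of $C$.

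This paper gives a new proof of the results of Margulis, Mohammadi and Oh \cite{MMO} on the distribution of the pairs $(C,h_C)$. They concern {\it geometrically finite} groups, those for which the convex core of $X$ has a unit neighborhood of finite volume. All closed geodesics will be primitive. We write $\cG(T)$ for the set of those of length $\ell(C)\le T$, $\delta$ for the critical exponent of $\G$, and $dm$ for the Haar probability measure of $M$.

\begin{thm}\label{m1}
If $\G$ is geometrically finite and Zariski dense, then every continuous class function $\varphi$ on $M$ satisfies
$$\lim_{T\to\infty}\ \delta T e^{-\delta T}\sum_{C\in\cG(T)}\varphi(h_C)=\int_M\varphi\,dm .$$
\end{thm}

For $\varphi=1$ this is due to Margulis \cite{Ma} when $X$ is compact and to Roblin \cite{Ro} in general. Before \cite{MMO}, holonomies had been treated by Parry and Pollicott \cite{PP} for compact real hyperbolic manifolds, and by Sarnak and Wakayama \cite{SW} for lattices.

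Put $\li(x)=\int_2^x dt/\log t$, and let $\|\cdot\|_k$ denote the $C^k$-norm.

\begin{thm}\label{m2}
Let $\G<\SO(n,1)^\circ$, $n\ge3$, be geometrically finite with $\delta>n-2$. More generally, let $\G$ be any group as in Theorem \ref{m1} whose frame flow is exponentially mixing in the sense of \eqref{em}. Then there are $\alpha>0$ and $k\in\mathbb N$ such that, for all smooth class functions $\varphi$,
$$\sum_{C\in\cG(T)}\varphi(h_C)=\li(e^{\delta T})\int_M\varphi\,dm+O\big(\|\varphi\|_k\,e^{(\delta-\alpha)T}\big).$$
\end{thm}

In \cite{MMO} it is also assumed that $\delta>(n-2+\kappa)/2$, where $\kappa$ is the largest rank of a cusp. Li, Pan and Sarkar \cite{LPS}, following Sarkar and Winter \cite{SaW}, later proved exponential mixing for all Zariski dense, geometrically finite subgroups of $\SO(n,1)^\circ$. They deduced the error term for these groups from the argument of \cite{MMO} and a further estimate on Patterson-Sullivan measures.

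For a hyperbolic element $\g\in\PSL_2(\mathbb C)$, let $\pm\lambda_\g$ be its eigenvalue of modulus greater than one, with argument taken modulo $\pi$.

\begin{thm}\label{m3}
Let $\G<\PSL_2(\mathbb C)$ be geometrically finite and Zariski dense, and let $0<\theta_1<\theta_2<\pi$. For some $\alpha>0$, the number of primitive hyperbolic conjugacy classes $[\g]$ with $|\lambda_\g|<T$ and $\theta_1<\operatorname{Arg}\lambda_\g<\theta_2$ is
$$\tfrac{\theta_2-\theta_1}{\pi}\,\li(T^{2\delta})+O(T^{2\delta-\alpha}).$$
\end{thm}

All three statements follow from the joint equidistribution theorem \ref{joint}. It describes the measures
$$\mu_T(f\otimes\varphi)=\sum_{C\in\cG(T)}\cL_C(f)\varphi(h_C),\qquad
\eta_T(f\otimes\varphi)=\sum_{C\in\cG(T)}\frac{\cL_C(f)}{\ell(C)}\varphi(h_C),$$
where $\cL_C$ is the length measure on $C$ and $f$ is a bounded continuous function on $\T^1(X)$.

The proof in \cite{MMO} uses small flow boxes of a special shape. An effective closing lemma compares the closed geodesics crossing a box with the points of $\G$ in a region of a Bruhat cell. These points are counted with Haar matrix coefficients, Burger-Roblin measures and the wave front lemma. The error term also needs a bound for the measure near the boundary of a box, which is the source of the condition on $\kappa$. The same scheme is followed in \cite{OP,CF}.

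We replace these steps by one change of variables. Let $a_t$ be the frame flow and $\m$ the Bowen-Margulis-Sullivan measure on $\G\ba G$. Given smooth compactly supported functions $f$ on $\T^1(X)$ and $u$ on $\br$, and a smooth class function $\varphi$, we write down a kernel $\Psi$, independent of $t$, such that
\begin{multline}\label{idea}
\sum_C e^{-\delta\ell(C)}u(\ell(C)-t)\,\cL_C(f)\varphi(h_C)\\
=\int_{\G\ba G}\Psi(xa_t,x)\,d\m(x)+O(e^{-t}+e^{-\delta t/2}).
\end{multline}
By mixing, the right side tends to the integral of $\Psi$ against $\m\otimes\m$, which is the expected limit. To see why such a kernel exists, suppose that $xa_t=\g y$ with $\g\in\G$. The forward endpoint of $x$ and the backward endpoint of $y$ then locate the axis of $\g$, while the other two endpoints are free. We let $\Psi$ evaluate the test functions on the geodesic joining the first two endpoints, and average over the other two.

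Our dynamical input is the one underlying \cite{MMO}: Winter's mixing theorem \cite{Wi} and, for error terms, its exponential version \cite{MO,LPS}. Otherwise we quote only standard facts on Patterson-Sullivan measures and cusps. No statement proved in \cite{MMO} is used.

Several of the ideas have precedents. Counting closed orbits through near returns goes back to Margulis \cite{Ma} and Bowen \cite{Bo}, and integrating a kernel over the graph of a flow is the principle of Guillemin's trace formula \cite{Gu}. Roblin \cite{Ro} unfolds a correlation over $\G$ and evaluates each term by conformality in order to count orbit points; see \cite{ELO} for a recent version with smooth test functions. Lemma \ref{cusp} is Roblin's cusp estimate, which we reprove, and the final partial summation is as in \cite{MMO}. For closed manifolds of variable curvature, Wu \cite{Wu} estimates sums like \eqref{idea} by transfer operators.

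\section{Preliminaries}

We leave aside $G=\operatorname{SL}_2(\br)$, which is excluded in \cite{Wi} and is not in the list of groups in \cite[\S2]{MMO}. Scale $\tilde X=G/K$ to have maximal curvature $-1$, and put $|g|=d(o,go)$. Let $A=\{a_t\}$ be the one-parameter group inducing the geodesic flow on $G/M$, and $A^+=\{a_t:t>0\}$. The group $L=AM$ has the bi-invariant measure $dl=ds\,dm$, where $l=a_sm$. Norms $\|\cdot\|_k$ are defined by left-invariant vector fields, and functions on $\T^1(X)$ are regarded as functions on $\G\ba G$ and on $G$.

Let $N^\pm=\{g: a_tga_{-t}\to e\text{ as }t\to\pm\infty\}$. The letter $n$ will denote an element of $N^-$, and $p$ an element of $N^+$. For $c\in a_sM$ with $s\ge0$, put $n_c=c^{-1}nc$ and $p_c=cpc^{-1}$. For $n$ and $p$ in bounded sets,
\begin{equation}\label{contr}
d(n_c,e)\ll e^{-s}\quad\text{and}\quad d(p_c,e)\ll e^{-s}.
\end{equation}

Write $g^\pm\in\partial\tilde X$ for the forward and backward endpoints of $gv_o$. Then $(gn)^+=g^+$ and $(gp)^-=g^-$. The maps $n\mapsto(gn)^-$ and $p\mapsto(gp)^+$ are diffeomorphisms onto the complements of $g^+$ and $g^-$ respectively. The fibers of $g\mapsto(g^+,g^-)$ are the cosets $Z=gL$, and each carries a measure $dz$ transported from $dl$. By the Bruhat decomposition, we have diffeomorphisms
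\begin{align}
Z\times N^-\times N^+&\to\{x\in G: x^-\ne g^+\}, & (z,n,p)&\mapsto znp,\label{c1}\\
G\times L\times N^-\times N^+&\to \cO, & (z,l,n,p)&\mapsto(zpl^{-1},zn),\label{c2}
\end{align}
where $\cO=\{(y,x)\in G\times G: y^-\ne x^+\}$. In \eqref{c2}, the frame $z$ lies on the geodesic from $y^-$ to $x^+$.

Let $\G$ be non-elementary, and let $\G_h$ be the set of its hyperbolic elements. For $\g\in\G_h$, with attracting and repelling fixed points $\g^+$ and $\g^-$, set
$$Z_\g=\{z\in G: z^{-1}\g z\in A^+M\}=\{z\in G: z^\pm=\g^\pm\}.$$
For $z\in Z_\g$ we have $z^{-1}\g z=a_{\ell(\g)}m$, where $\ell(\g)$ is the translation length. If $\g$ is primitive, its centralizer in $\G$ is $\langle\g\rangle$, and $\langle\g\rangle\ba Z_\g/M$ is a closed geodesic of length $\ell(\g)$ and holonomy $[m]$. This identifies closed geodesics with primitive hyperbolic conjugacy classes.

\medskip
\noindent{\bf Measures.}
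Let $\beta_\zeta(x,y)=\lim_{w\to\zeta}(d(x,w)-d(y,w))$ be the Busemann function. Let $\nu$ be a Patterson-Sullivan measure, so that $d\g_*\nu(\zeta)=e^{\delta\beta_\zeta(o,\g o)}d\nu(\zeta)$ for $\g\in\G$. Sullivan's shadow lemma gives (\cite{Su}, \cite[Chapter 1]{Ro})
\begin{equation}\label{growth}
\#\{\g\in\G:|\g|\le r\}\ll e^{\delta r}.
\end{equation}
The smooth functions $b^\pm(g)=\delta\beta_{g^\pm}(o,go)$ satisfy
$$b^+(gn)=b^+(g),\qquad b^-(gp)=b^-(g),\qquad b^\pm(ga_sm)=b^\pm(g)\pm\delta s.$$
In particular $b^++b^-$ is constant on each coset $Z$. The measure
$$d\tm(g)=e^{b^+(g)+b^-(g)}\,d\nu(g^+)\,d\nu(g^-)\,dz$$
on $G$ is left $\G$-invariant and right $L$-invariant. It descends to the Bowen-Margulis-Sullivan measure $\m$ on $\G\ba G$, and on $\T^1(X)$. When $\m$ is finite, we scale $\nu$ so that $|\m|=1$, and write $\m(f\otimes\varphi)=\m(f)\int_M\varphi\,dm$.

For $g\in G$, define nonzero measures on $N^+$ and $N^-$ by
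$$d\nu_g^+(p)=e^{b^+(gp)}d\nu((gp)^+),\qquad d\nu_g^-(n)=e^{b^-(gn)}d\nu((gn)^-).$$
Directly from the definitions, for $\g\in\G$ and $c\in a_sM$,
\begin{equation}\label{scale}
\nu^\pm_{\g g}=\nu^\pm_g\quad\text{and}\quad d\nu_g^+(p_c)=e^{-\delta s}\,d\nu^+_{gc}(p).
\end{equation}

\begin{lem}\label{fub}
\begin{enumerate}
\item In the coordinates \eqref{c1},
$$d\tm(x)=d\nu^+_{zn}(p)\,d\nu^-_z(n)\,dz.$$
\item In the coordinates \eqref{c2},
$$d\tm(y)\,d\tm(x)=d\nu_z^+(p)\,d\nu_z^-(n)\,dl\,d\tm(z).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) For fixed $z$, the measure $d\nu^+_{zn}(p)\,d\nu^-_z(n)$ is $e^{b^+(x)+b^-(x)}d\nu(x^+)\,d\nu(x^-)$, because $b^-(zn)=b^-(x)$. For fixed $x^\pm$, the map $z\mapsto x$ is an $L$-equivariant bijection between two cosets, so it preserves their measures. Now apply Fubini's theorem.

(2) We have $z^+=x^+$, $z^-=y^-$, $(zp)^+=y^+$ and $(zn)^-=x^-$. So the right side integrates each of the four endpoints against $\nu$, and the logarithm of the weight is
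$$\big(b^+(z)+b^-(zn)\big)+\big(b^+(zp)+b^-(z)\big)=(b^++b^-)(x)+(b^++b^-)(y).$$
Once the endpoints are fixed, $z\mapsto x$ and then $l\mapsto y$ are measure-preserving parametrizations of the two cosets.
\end{proof}

For $\psi\in C_c^\infty(G)$, put $\cH^\pm\psi(g)=\int_{N^\pm}\psi(gh)\,d\nu_g^\pm(h)$.

\begin{lem}\label{smooth}
The functions $\cH^\pm\psi$ are smooth. For $\psi$ supported in a given compact set, their $C^1$-norms on a given compact set are $O(\|\psi\|_1)$.
\end{lem}

\begin{proof}
We have $\cH^+\psi(g)=\int\psi(w)e^{b^+(w)}d\nu(\zeta)$, where $w$ is the point of $gN^+$ with $w^+=\zeta$. This point depends smoothly on $(g,\zeta)$ and leaves every compact set as $\zeta\to g^-$. Hence the integrand extends by zero to a smooth function on $G\times\partial\tilde X$, and we may differentiate under the integral. The case of $\cH^-$ is symmetric.
\end{proof}

\noindent{\bf Mixing.}
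The following is \cite[Theorem 1.1]{Wi}; for $G=\SO(2,1)^\circ$ see \cite{Bab}.

\begin{thm}\label{mix}
If $\G$ is Zariski dense and $|\m|=1$, then for $\psi,\psi'\in C_c(\G\ba G)$,
$$\lim_{t\to\infty}\int\psi(xa_t)\psi'(x)\,d\m(x)=\m(\psi)\m(\psi').$$
\end{thm}

We call the frame flow {\it exponentially mixing} if there are $\alpha>0$ and $k\in\mathbb N$ such that, for smooth $\psi,\psi'$ supported in any compact set $\Omega$,
\begin{equation}\label{em}
\int\psi(xa_t)\psi'(x)\,d\m(x)=\m(\psi)\m(\psi')+O_\Omega\big(\|\psi\|_k\|\psi'\|_ke^{-\alpha t}\big).
\end{equation}
By \cite[Theorem 1.6]{MO}, this holds for geometrically finite $\G<\SO(n,1)^\circ$ with $n\ge3$ and $\delta>n-2$; such groups are automatically Zariski dense. By \cite[Theorem 1.1]{LPS}, it holds for all Zariski dense, geometrically finite $\G<\SO(n,1)^\circ$. In what follows $\alpha$ may decrease and $k$ may increase from line to line, but both depend only on $\G$.

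\section{An approximate trace formula}

In this section $\G$ need only be non-elementary. For $F\in C_c(G\times L)$ and $t>0$, consider the finite sum
$$\Sigma_t(F)=\sum_{\g\in\G_h}e^{-\delta\ell(\g)}\int_{Z_\g}F(z,\,z^{-1}\g z\,a_{-t})\,dz .$$

\begin{thm}[Trace formula]\label{trace}
Fix a compact set $B\subset G\times L$. For each smooth $F$ supported in $B$ there is a smooth function $\Psi$ on $\G\ba G\times\G\ba G$ such that
\begin{equation}\label{ta}
\iint\Psi\,d\m\,d\m=\iint F\,d\tm\,dl
\end{equation}
and, for all large $t$,
\begin{equation}\label{tb}
\Sigma_t(F)=\int_{\G\ba G}\Psi(xa_t,x)\,d\m(x)+O(\|F\|_1e^{-t}).
\end{equation}
Moreover $\Psi$ is supported in a fixed compact set, and $\|\Psi\|_k\ll_k\|F\|_k$ for every $k$. This compact set, the implied constants and the threshold for $t$ depend on $\G$ and $B$, but not on $F$.
\end{thm}

We need only the following crude information on near returns.

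\begin{lem}\label{soft}
Fix a compact set $B'\subset\cO$, and let $t$ be large. Suppose that $\g\in\G$ and $(\g^{-1}xa_t,x)\in B'$. Then $\g$ is hyperbolic, $\ell(\g)=t+O(1)$, and $x=znp$ with $z\in Z_\g$ and $z,n,p$ bounded in terms of $B'$.
\end{lem}

\begin{proof}
Put $y=\g^{-1}xa_t$, so that $\g=xa_ty^{-1}$. Fix a Riemannian metric on the sphere $\partial\tilde X$. Choose a small $\e>0$ such that, on $B'$, the point $x^+$ is at distance more than $3\e$ from $y^-$ and from $x^-$. As $t\to\infty$, the map $a_{\pm t}$ converges to $v_o^\pm$ uniformly on compact sets not containing $v_o^\mp$. So for large $t$, the element $\g$ maps the closed $\e$-ball about $x^+$ into its interior, and $\g^{-1}$ does the same to the ball about $y^-$.

By Brouwer's theorem, $\g$ fixes a point in each ball. Since $\g\ne e$ and $\G$ has no elliptic elements, $\g$ is hyperbolic, with $\g^+$ in the first ball and $\g^-$ in the second. Thus $\g^+$ is at distance at least $\e$ from $\g^-$ and from $x^-$. The coordinates \eqref{c1} of $x$ with respect to $Z_\g$ are continuous in $(\g^+,\g^-,x)$, so they are bounded. Finally, $\ell(\g)=d(zo,\g zo)=|\g|+O(1)=t+O(1)$.
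\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
{\bf Step 1: The kernel.}
By Lemma \ref{smooth} and compactness, there is a nonnegative $\chi\in C_c^\infty(G)$ such that $\cH^+\chi(z)$ and $\cH^-\chi(z)$ are positive for all $(z,l)\in B$. Using the coordinates \eqref{c2}, define $\Phi\in C_c^\infty(\cO)\subset C_c^\infty(G\times G)$ by
$$\Phi(zpl^{-1},zn)=F(z,l)\,\frac{\chi(zp)}{\cH^+\chi(z)}\,\frac{\chi(zn)}{\cH^-\chi(z)} .$$
Its support lies in a compact set $B'\subset\cO$ independent of $F$, and $\|\Phi\|_k\ll_k\|F\|_k$. By construction,
\begin{equation}\label{radon}
\iint\Phi(zpl^{-1},zn)\,d\nu_z^+(p)\,d\nu_z^-(n)=F(z,l).
\end{equation}
Set $\Psi(y,x)=\sum_{\g,\g'\in\G}\Phi(\g y,\g'x)$. Then \eqref{ta} follows from \eqref{radon} and Lemma \ref{fub}(2). Unfolding gives
$$\int_{\G\ba G}\Psi(xa_t,x)\,d\m(x)=\sum_{\g\in\G}I(\g),\qquad I(\g)=\int_G\Phi(\g^{-1}xa_t,x)\,d\tm(x).$$

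\noindent{\bf Step 2: An exact formula for $I(\g)$.}
By Lemma \ref{soft}, $I(\g)=0$ unless $\g\in\G_h$, and in that case we may compute $I(\g)$ in the coordinates \eqref{c1} attached to $Z_\g$. For $z\in Z_\g$, put $c=z^{-1}\g z$ and $l=ca_{-t}$. We substitute $p_c$ for the $N^+$-coordinate of $x$. Then
$$x=z\,n\,p_c,\qquad \g^{-1}xa_t=zc^{-1}n\,cpc^{-1}a_t=z\,n_c\,p\,l^{-1}.$$
Since $znc=\g zn_c$, the identities \eqref{scale} give $d\nu^+_{zn}(p_c)=e^{-\delta\ell(\g)}d\nu^+_{zn_c}(p)$. So by Lemma \ref{fub}(1),
\begin{equation}\label{exact}
I(\g)=e^{-\delta\ell(\g)}\int_{Z_\g}\iint\Phi(z\,n_c\,p\,l^{-1},\,z\,n\,p_c)\,d\nu^+_{zn_c}(p)\,d\nu_z^-(n)\,dz .
\end{equation}
If we erase $n_c$ and $p_c$ here, then by \eqref{radon} we obtain exactly the term of $\Sigma_t(F)$ indexed by $\g$.

\smallskip
\noindent{\bf Step 3: The error.}
Let $J(z,n)$ be the innermost integral in \eqref{exact}, and $J_0(z,n)$ the same integral with $n_c$ and $p_c$ erased. Both vanish unless $z$, $n$ and $l$ lie in fixed compact sets. For $J$ this follows from Lemma \ref{soft}, and for $J_0$ from the definition of $\Phi$.

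For such $z,n,l$ we have $\ell(\g)=t+O(1)$. By \eqref{contr}, $d(n_c,e)\ll e^{-t}$. The first argument of $\Phi$ then confines $p$ to a bounded set, so also $d(p_c,e)\ll e^{-t}$. Hence, with $\psi(g)=\Phi(gl^{-1},zn)$,
$$J(z,n)=\cH^+\psi(zn_c)+O(\|F\|_1e^{-t}),\qquad J_0(z,n)=\cH^+\psi(z).$$
Lemma \ref{smooth} now gives $|J-J_0|\ll\|F\|_1e^{-t}$. Integrating over the bounded ranges of $n$ and $z$, we see that $I(\g)$ differs from the corresponding term of $\Sigma_t(F)$ by $O(\|F\|_1e^{-\delta t-t})$. Both vanish unless $|\g|\le t+O(1)$, so summing with \eqref{growth} proves \eqref{tb}.
\end{proof}

\section{Counting results for compactly supported functions}

Geometric finiteness is not needed in this section.

\begin{thm}\label{cpt}
Let $\G$ be Zariski dense with $|\m|=1$. For $f\in C_c(\T^1(X))$ and a continuous class function $\varphi$,
$$\delta e^{-\delta T}\mu_T(f\otimes\varphi)=\m(f\otimes\varphi)+o(1)\quad\text{as }T\to\infty.$$
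If \eqref{em} holds, $f$ and $\varphi$ are smooth, and $f$ is supported in a compact set $\Omega$, then the error is $O_\Omega(\|f\|_k\|\varphi\|_ke^{-\alpha T})$.
\end{thm}

\begin{proof}
It suffices to treat smooth $f$ and $\varphi$. That case shows that $e^{-\delta T}\mu_T$ is bounded on compact sets, and the continuous case follows by uniform approximation. Adding multiples of a fixed bump function to $f$ and constants to $\varphi$, we may also assume $f,\varphi\ge0$.

\smallskip
\noindent{\bf Step 1: Mixing.}
Let $F$ and $\Psi$ be as in Theorem \ref{trace}. By a partition of unity and Fourier series in product charts, $\Psi=\sum_j\psi_j\otimes\psi_j'$, where the factors are supported in a fixed compact set and
$$\sum_j\|\psi_j\|_k\|\psi'_j\|_k\ll\|\Psi\|_{2k+2\dim G+1}.$$
Apply Theorem \ref{mix}, or \eqref{em}, to each term. By \eqref{ta} and \eqref{tb},
\begin{equation}\label{lim}
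\Sigma_t(F)=\iint F\,d\tm\,dl+o(1),
\end{equation}
and the error is $O_B(\|F\|_ke^{-\alpha t})$ under \eqref{em}.

\smallskip
\noindent{\bf Step 2: Closed geodesics.}
Fix $\theta\in C_c^\infty(G)$ with $\sum_{\g\in\G}\theta(\g z)=1$ for all $z$ lying over $\Omega$. Given a smooth function $u$ supported in $[-2,2]$, take
$$F(z,a_sm)=\theta(z)f(z)u(s)\varphi(m),$$
whose integral is $\m(f\otimes\varphi)\int u$. If $\g$ is primitive and corresponds to $C$, then
$$\sum_{\sigma\in\G/\langle\g\rangle}\int_{Z_{\sigma\g\sigma^{-1}}}\theta f\,dz=\int_{\langle\g\rangle\ba Z_\g}f\,dz=\cL_C(f).$$
So the primitive elements contribute to $\Sigma_t(F)$ the sum
$$S_t(u):=\sum_Ce^{-\delta\ell(C)}u(\ell(C)-t)\,\cL_C(f)\varphi(h_C).$$
A power $\g^j$, with $\g$ primitive and $j\ge2$, contributes only if $Z_\g$ meets $\supp\theta$ and $|j\ell(\g)-t|\le2$. Then $|\g|\le t/2+O(1)$ and $\ell(\g)$ is bounded away from zero, which leaves $O(1)$ values of $j$ for each $\g$. By \eqref{growth}, the powers contribute $O(\|F\|_0e^{-\delta t/2})$ in total. Hence \eqref{lim} gives
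\begin{equation}\label{window}
S_t(u)=\m(f\otimes\varphi)\int u+o(1),
\end{equation}
with error $O_\Omega(\|f\|_k\|\varphi\|_k\|u\|_ke^{-\alpha t})$ under \eqref{em}.

\smallskip
\noindent{\bf Step 3: Summation.}
For $u(s)=e^{\delta s}1_{(-1,0]}(s)$ we have $e^{\delta t}S_t(u)=(\mu_t-\mu_{t-1})(f\otimes\varphi)$. Bound $u$ above and below by smooth functions whose integrals differ by $O(\e)$ and whose $C^k$-norms are $O(\e^{-k})$. Since $S_t$ is a positive functional, \eqref{window} yields
$$(\mu_t-\mu_{t-1})(f\otimes\varphi)=\frac{e^{\delta t}-e^{\delta(t-1)}}{\delta}\,\m(f\otimes\varphi)+o(e^{\delta t}).$$
Under \eqref{em}, take $\e=e^{-\alpha t/(k+1)}$. With a smaller $\alpha<\delta$, the error becomes $O_\Omega(\|f\|_k\|\varphi\|_ke^{(\delta-\alpha)t})$. Now sum over $t=T,T-1,\dots$ down to a bounded value of $t$. What is left is $O_\Omega(\|f\|_0\|\varphi\|_0)$, because only finitely many closed geodesics of bounded length meet $\Omega$.
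\end{proof}

\section{Joint distribution of closed geodesics and holonomies}

From now on $\G$ is geometrically finite and Zariski dense. Then $\m$ is finite \cite{CI}, and we keep the normalization $|\m|=1$. The following is the joint equidistribution theorem of \cite[Theorem 5.1]{MMO}.

\begin{thm}\label{joint}
For every bounded continuous $f$ on $\T^1(X)$ and every continuous class function $\varphi$, as $T\to\infty$,
\begin{align}
\mu_T(f\otimes\varphi)&=\delta^{-1}e^{\delta T}\,\m(f\otimes\varphi)+o(e^{\delta T}),\label{j1}\\
\eta_T(f\otimes\varphi)&=\li(e^{\delta T})\,\m(f\otimes\varphi)+o(e^{\delta T}/T).\label{j2}
\end{align}
If \eqref{em} holds and $f,\varphi$ are smooth, both errors are $O(\|f\|_k\|\varphi\|_ke^{(\delta-\alpha)T})$.
\end{thm}

\noindent{\bf The cusps.}
Let $\mathcal C\subset\tilde X$ be the convex hull of the limit set. There are finitely many open horoballs $H_i$ (possibly none), with stabilizers $\G_i$ in $\G$, whose distinct $\G$-translates are disjoint and which have the following properties.
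\begin{itemize}
\item $\G$ acts cocompactly on $\mathcal C-\bigcup_i\G H_i$, and $\G_i$ acts cocompactly on $\mathcal C\cap\partial H_i$ (\cite{Bow}, \cite[Chapter 1]{Ro}).
\item Each $\G_i$ has critical exponent strictly less than $\delta$ (\cite{CI}, \cite{DOP}).
\end{itemize}
Let $Q\subset\T^1(X)$ be the compact set of vectors based in $\G\ba(\mathcal C-\bigcup_i\G H_i)$. A horoball contains no complete geodesic, so every closed geodesic meets $Q$. In particular $\cG(T)$ is finite. For $R\ge0$, define the open set
$$E_R=\{x\in\T^1(X): xa_s\notin Q\text{ for all }0\le s\le R\}.$$

\begin{lem}[cf.\ \cite{Ro}]\label{cusp}
There is $\alpha>0$ such that, for all $T,R\ge0$,
$$e^{-\delta T}\sum_{C\in\cG(T)}\cL_C(E_R)\ll e^{-\alpha R}\quad\text{and}\quad \m(E_R)\ll e^{-\alpha R}.$$
\end{lem}

\begin{proof}
The set $C\cap E_R$ is covered by the components of $C-Q$ of length $s>R$. Such a component lifts to the intersection of some $H_i$ with the axis of a primitive element $\g$ corresponding to $C$. The pair $(i,\g)$ determines the component.

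Since $\G_i$ is cocompact on $\mathcal C\cap\partial H_i$, there is a constant $D$ such that we can choose the lift to enter $H_i$ at a point $w$ within $D$ of $o$. It leaves $H_i$ at a point $w'$ within $D$ of $\sigma o$, for some $\sigma\in\G_i$. As $w'$ lies between $w$ and $\g w$ on the axis,
$$\big||\sigma|-s\big|\le2D\quad\text{and}\quad|\sigma^{-1}\g|\le\ell(C)-s+2D\le T-|\sigma|+4D.$$
By \eqref{growth}, each $\sigma$ arises from $O(e^{\delta(T-|\sigma|)})$ elements $\g$. Therefore
$$e^{-\delta T}\sum_{C\in\cG(T)}\cL_C(E_R)\ll\sum_i\sum_{\sigma\in\G_i,\ |\sigma|\ge R-2D}(|\sigma|+2D)e^{-\delta|\sigma|}.$$
This is $O(e^{-\alpha R})$ as soon as $\delta-\alpha$ exceeds the critical exponents of the $\G_i$. The bound for $\m(E_R)$ follows by applying Theorem \ref{cpt}, with $\varphi=1$, to the functions $f\in C_c(\T^1(X))$ with $0\le f\le1_{E_R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
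We use the flow to move $f$ into a fixed compact set, as in the construction of an induced map. Fix a smooth compactly supported $\chi:\T^1(X)\to[0,1]$ which equals $1$ on $Q\{a_s:|s|\le1\}$. For integers $j,R\ge0$, put
$$\chi_j(x)=\chi(xa_j)\prod_{0\le i<j}(1-\chi(xa_i)),\qquad f_R(x)=\sum_{j=0}^R(f\chi_j)(xa_{-j}).$$
Then $f_R$ is supported in $\supp\chi$. The function
$$1-\sum_{j=0}^R\chi_j(x)=\prod_{j=0}^R(1-\chi(xa_j))$$
takes values in $[0,1]$ and vanishes outside $E_R$. So $|\lambda(f)-\lambda(f_R)|\le\|f\|_0\lambda(E_R)$ for every finite flow-invariant measure $\lambda$. We apply this to $\m$ and to each $\cL_C$. Writing $\Delta_T(f)=\delta e^{-\delta T}\mu_T(f\otimes\varphi)-\m(f\otimes\varphi)$, we obtain from Lemma \ref{cusp}
$$\Delta_T(f)=\Delta_T(f_R)+O(\|f\|_0\|\varphi\|_0e^{-\alpha R}).$$
By Theorem \ref{cpt}, letting $T\to\infty$ and then $R\to\infty$ proves \eqref{j1}.

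In the smooth case, the chain and product rules give $\|f_R\|_k\ll e^{bR}\|f\|_k$ for some constant $b>0$. Under \eqref{em}, Theorem \ref{cpt} with $\Omega=\supp\chi$ then gives
$$|\Delta_T(f)|\ll\|f\|_k\|\varphi\|_k\,(e^{bR-\alpha T}+e^{-\alpha R}).$$
Taking $R=\lfloor\alpha T/2b\rfloor$ yields the exponential error term in \eqref{j1}.

Finally, $1/\ell=1/T+\int_\ell^Tt^{-2}dt$, so
$$\eta_T=\frac{\mu_T}{T}+\int_0^T\frac{\mu_t}{t^2}\,dt,$$
where $\mu_t=0$ for small $t$. Insert \eqref{j1} and use
$$\frac{e^{\delta T}}{\delta T}+\int_1^T\frac{e^{\delta t}}{\delta t^2}\,dt=\int_1^T\frac{e^{\delta t}}{t}\,dt+O(1)=\li(e^{\delta T})+O(1).$$
This gives \eqref{j2}, with either form of the error term.
\end{proof}

\begin{proof}[Proof of Theorems \ref{m1}, \ref{m2} and \ref{m3}]
The first two are \eqref{j2} with $f=1$. For the third, \eqref{em} holds by \cite{MO} if $\delta>1$ and by \cite{LPS} in general. We have $\ell(\g)=2\log|\lambda_\g|$, and the holonomy of $\g$ is $\operatorname{Arg}\lambda_\g\in\br/\pi\mathbb Z\simeq M$. Apply Theorem \ref{m2} to smooth upper and lower approximations of $1_{(\theta_1,\theta_2)}$ at scale $\e$. The total error is $O(\e T^{2\delta}+\e^{-k}T^{2\delta-2\alpha})$, and we take $\e$ to be a small negative power of $T$.
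\end{proof}

\begin{rmk}
The error terms can also be expressed in $L^2$-Sobolev norms $\mathcal S$ of high enough order. Sobolev's inequality on $M$ gives $\|\varphi\|_k\ll\mathcal S(\varphi)$. Applied near the fixed set $\supp\chi$, it gives $\|f_R\|_k\ll e^{O(R)}\mathcal S(f)$. So $\|f\|_k\|\varphi\|_k$ may be replaced by $(\|f\|_0+\mathcal S(f))\,\mathcal S(\varphi)$ in Theorem \ref{joint}.
\end{rmk}

\end{document}
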